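# A Kakutani theorem for fractional kinetic equations and other non-Markov Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** For systems of generalized fractional kinetic equations, Sheng and Zhou bounded hitting probabilities below by a capacity and above by a Hausdorff measure, outside the critical dimension. They proved that points are polar in the critical dimension when the spatial regularity exponent $\alpha_1$ is less than 1. We show that the hitting probability of every bounded Borel set is comparable to one explicit capacity, in every dimension and for every $\alpha_1>0$. This identifies all polar sets. In the critical dimension, points are polar unless $\alpha_1=1$ and the spatial dimension is at least 3, in which case they are hit. The proof rests on a capacity upper bound that needs no Markov property. It also characterizes the polar sets of the stochastic heat equation and of multiparameter fractional Brownian motion, and it proves conjectures of Hinojosa-Calleja–Sanz-Solé and of Hakiki–Lee–Xiao.

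## 1. Introduction

### 1.1 Previous results

Sheng and Zhou [SZ] study the equation
$$\partial_tu+(I-\Delta)^{\alpha/2}(-\Delta)^{\gamma/2}u=\dot W\qquad\text{on }(0,\infty)\times\mathbb R^d. \tag{1}$$
The noise is fractional in time with index $H\in(\frac12,1)$. Its spatial spectral measure $\mu$ is absolutely continuous and homogeneous of degree $\beta\in(0,d]$. Put
$$\kappa=\alpha+\gamma,\qquad \alpha_1=\kappa H-\frac\beta2>0,\qquad \alpha_2=\frac{\alpha_1}{\kappa},\qquad Q=\frac1{\alpha_2}+\frac d{\alpha_1\wedge1}. \tag{2}$$
Let $\hat u$ consist of $n$ independent copies of $u$, and let $T$ be a space-time box. For $n\ne Q$ they prove
$$c\operatorname{Cap}_{\mathfrak g_q}(A)\le \mathbb P(\hat u(T)\cap A\ne\emptyset)\le C\,\mathcal H_{g_q}(A), \tag{3}$$
where $g_q$ is an explicit gauge and $\mathfrak g_q=1/g_q$. For $n=Q$ and $\alpha_1<1$ they prove that points are polar. They leave the case $\alpha_1\ge1$ open.

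The gap between capacity and Hausdorff measure in (3) is typical. It appears for the stochastic heat equation [DKN], for anisotropic Gaussian fields [BLX, HS1] and for the biharmonic heat equation [HS2]. Dalang, Nualart and Pu [DNP] describe the bounds of [BLX] as apparently the sharpest available for a wide class of Gaussian fields. For the Brownian sheet, Khoshnevisan and Shi [KS] obtained capacity on both sides, using its multiparameter Markov structure.

Without such a structure, the borderline results concern special sets.

* Points are polar in the critical dimension for the random string (Mueller and Tribe [MT]) and for a wide class of Gaussian fields (Dalang, Mueller and Xiao [DMX], building on Talagrand [Ta]).
* Lee, Song, Xiao and Yuan [LSXY] extend [DMX] to a sufficient condition for polarity of larger sets.
* Hakiki, Lee and Xiao [HLX] conjecture an integral test for polarity of points. They prove it for strongly locally nondeterministic fields whose increments have size $r^H(\log 1/r)^\gamma$. They also record that, apart from the Brownian sheet, the problem of determining the polar sets of a Gaussian field is unresolved.

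### 1.2 New results

We treat a class of equations larger than (1). Let $H\in(0,1)$ and $\kappa,\beta>0$. Let $\Psi\ge0$ be continuous and even on $\mathbb R^d$, with $\Psi(\xi)\asymp|\xi|^\kappa$ for $|\xi|\ge1$. Let $\mu$ be a symmetric measure such that, for all $R\ge1$ and all unit vectors $e$,
$$\mu(|\xi|\le R)\le CR^\beta,\qquad \int_{|\xi|\le R}(e\cdot\xi)^2\,\mu(d\xi)\ge cR^{\beta+2}. \tag{4}$$
Define $\alpha_1,\alpha_2,Q$ from $\kappa,H,\beta$ as in (2), and assume $\alpha_1>0$.

The stochastic convolution for $\partial_tu+\Psi(-i\nabla)u=\dot W$ is the centered Gaussian field $Y$ with
$$\mathbb E\,Y(t,x)Y(s,y)=c_H\iint e^{i\xi\cdot(x-y)}F_t\overline{F_s}\,|\tau|^{1-2H}\,d\tau\,\mu(d\xi), \tag{5}$$
where $c_H>0$ and
$$F_t(\tau,\xi)=\int_0^te^{i\tau r-(t-r)\Psi(\xi)}dr=\frac{e^{i\tau t}-e^{-t\Psi(\xi)}}{\Psi(\xi)+i\tau}.$$
Let $\hat u=m+(Y_1,\dots,Y_n)$. Here the $Y_i$ are independent continuous copies of $Y$, and $m$ is deterministic and locally Lipschitz on $(0,\infty)\times\mathbb R^d$. The contribution of an integrable initial datum is such an $m$.

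This setting contains that of [SZ]: take $\Psi(\xi)=|\xi|^\gamma(1+|\xi|^2)^{\alpha/2}$, and note that (4) follows by scaling. It also contains equations on the torus driven by space-time white noise: take $H=\frac12$ and let $\mu$ be counting measure on $\mathbb Z^d$.

For a kernel $\Phi$, write
$$I_\Phi(\nu)=\iint\Phi(|z-z'|)\,\nu(dz)\nu(dz'),\qquad \operatorname{Cap}_\Phi(A)=1/\inf_\nu I_\Phi(\nu),$$
where the infimum is over probability measures carried by $A$. A *box* is a product of nondegenerate compact intervals.

**Theorem 1.** Let $\chi=d/2$ if $\alpha_1=1$, and $\chi=0$ otherwise. Put
$$\Phi(r)=1+\int_{r\wedge1}^1s^{Q-n-1}\Big(\log\frac es\Big)^{-\chi}ds.$$
For every $n\ge1$, every box $T\subset(0,\infty)\times\mathbb R^d$ and every $M>0$, there are $c,C>0$ such that
$$c\operatorname{Cap}_\Phi(A)\le\mathbb P(\hat u(T)\cap A\ne\emptyset)\le C\operatorname{Cap}_\Phi(A)$$
for all Borel sets $A\subset[-M,M]^n$. In particular, a Borel set is polar if and only if its $\Phi$-capacity is zero.

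As $r\to0$,
$$\Phi(r)\asymp\begin{cases}r^{Q-n}(\log\frac1r)^{-\chi},&n>Q,\\ \log\frac1r,&n=Q,\ \alpha_1\ne1,\\ (\log\frac1r)^{1/2},&n=Q,\ \alpha_1=1,\ d=1,\\ \log\log\frac1r,&n=Q,\ \alpha_1=1,\ d=2,\\ 1,&n=Q,\ \alpha_1=1,\ d\ge3,\quad\text{or }n<Q.\end{cases}$$
For $n>Q$ this is comparable to the kernel $\mathfrak g_q$. So the Hausdorff measure in (3) can be replaced by the capacity on the left. For example, if $n>Q$ and $\alpha_1\neq1$, then every Borel set of $\sigma$-finite $\mathcal H^{n-Q}$-measure is polar, since such sets have zero capacity [Ma, Ch. 8].

**Corollary 2.** Uniformly in $|z|\le M$ and $0<\varepsilon\le1$,
$$\mathbb P(\hat u(T)\cap B(z,\varepsilon)\neq\emptyset)\asymp1/\Phi(\varepsilon).$$
When $n=Q$, points are polar if and only if $\alpha_1\ne1$ or $d\le2$.

This settles the case left open in [SZ]. Here are three examples.

* **Heat equation on $\mathbb R$ with space-time white noise.** Hitting probabilities are comparable to the Bessel–Riesz capacity of order $n-6$.
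* **Biharmonic heat equation on the torus with space-time white noise.** Here $\kappa=4$ and $\beta=d$. The critical cases are $(d,n)=(2,6)$, where $\alpha_1=1$, and $(d,n)=(3,14)$. Points are polar in both. This proves the conjecture from [HS2] discussed in the final remark of [SZ].
* **Heat equation on $\mathbb R^3$ with $H=\frac34$ and $\beta=1$.** Here $\alpha_1=1$ and $Q=5$, and points are hit in the critical dimension.

The method also applies under the assumptions of [HLX].

**Theorem 3.** Let $Y$ be a continuous centered Gaussian field on $\mathbb R^N$ with covariance
$$\int(e^{ip\cdot\xi}-1)(e^{-iq\cdot\xi}-1)\,\Pi(d\xi),$$
and with $\operatorname{Var}Y(p)>0$ for $p\ne0$. Let $\sigma$ be continuous and nondecreasing on $[0,\delta_0]$, and regularly varying at $0$ with index in $(0,1)$. Assume
$$\|Y(p)-Y(q)\|_2\le C\sigma(|p-q|)\quad\text{for }|p-q|\le\delta_0,$$
$$\operatorname{Var}\big(Y(q)\mid Y(p):r\le|p-q|\le\delta_0\big)\ge c\,\sigma(r)^2\quad\text{for }0<r\le|q|\wedge\delta_0.$$
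Let $X$ consist of $n$ independent copies of $Y$. Then the bounds of Theorem 1 hold for $X$ on every box $T\subset\mathbb R^N\setminus\{0\}$, with
$$\Phi(r)=1+\int_0^{\delta_0}\frac{s^{N-1}}{\max(r,\sigma(s))^n}\,ds.$$
In particular, points are polar if and only if $\int_0^{\delta_0}s^{N-1}\sigma(s)^{-n}ds=\infty$.

The last assertion is Conjecture 1.7 of [HLX]. By Pitt [Pi], the theorem covers $N$-parameter fractional Brownian motion of any index $H\in(0,1)$. Its polar sets are therefore exactly the sets of zero Bessel–Riesz capacity of order $n-N/H$.

The lower bounds in these theorems follow from the usual second moment method. The upper bounds are the new contribution.

## 2. A general theorem

Let $T,T'\subset\mathbb R^N$ be boxes, with $T$ in the interior of $T'$. We regard the first coordinate $p_1$ of $p\in\mathbb R^N$ as time. Let $Y$ be a continuous centered real Gaussian field on $T'$. Let $\mathbf Y=(Y_1,\dots,Y_n)$ consist of independent copies of $Y$, on a complete probability space. Put $X=m+\mathbf Y$ with $m$ deterministic.

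Let $\sigma_1,\dots,\sigma_N$ be increasing homeomorphisms of $[0,\infty)$ that are regularly varying at $0$, with indices $\theta_i\in(0,1]$ and $\theta_1<1$. Define
$$\rho(p)=\max_i\sigma_i(|p_i|),\qquad V(s)=\prod_i\sigma_i^{-1}(s),\qquad \Phi(r)=1+\int_{r\wedge1}^1\frac{V(s)}{s^{n+1}}ds,$$
$$h_k=\sigma_1^{-1}(2^{-k}),\qquad \Delta_kf(p)=2^k\big(f(p+h_ke_1)-f(p)\big).$$
We use the following hypotheses.

**(G1)** For $p,q\in T'$, we have $\operatorname{Var}Y(p)\ge c$ and
$$\|Y(p)-Y(q)\|_2+|m(p)-m(q)|\le C\rho(p-q).$$

**(G2)** For $p,q\in T'$ with $p_1<q_1$,
$$\operatorname{Var}\big(Y(q)\mid Y(p'):p'\in T',\ p_1'\le p_1\big)\ge c\,\sigma_1(q_1-p_1)^2.$$

**(G3)** There is $k_0$ such that, for $p\in T$ and all finitely supported real sequences $(c_k)$,
$$\Big\|\sum_{k\ge k_0}c_k\Delta_kY(p)\Big\|_2^2\le C\sum_kc_k^2.$$

**(G4)** For $p,q\in T$ sufficiently close, $\det\operatorname{Cov}(Y(p),Y(q))\ge c\rho(p-q)^2$.

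**Theorem 4.** Fix $M>0$. Uniformly over Borel sets $A\subset[-M,M]^n$:

(a) (G1), (G2) and (G3) imply $\mathbb P(X(T)\cap A\ne\emptyset)\le C\operatorname{Cap}_\Phi(A)$.

(b) (G1) and (G4) imply $\mathbb P(X(T)\cap A\ne\emptyset)\ge c\operatorname{Cap}_\Phi(A)$.

**Method and credit.** For Markov processes, one integrates a measure on $A$ along the path and shows that this occupation functional has large conditional expectation at the first hit; compare [KS] and Lyons's theorem on trees [Ly]. We follow that scheme, using the dyadic form of the energy as in [PP]. There are two obstacles, because the field may behave atypically at the hitting point.

First, the past may predict a large displacement at many scales. We group the scales by their contribution to the equilibrium potential. A union bound then shows that this happens with probability at most a constant times the capacity (Lemma 7).

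Second, the field may oscillate strongly near the hitting point. When $\alpha_1\ge1$, these oscillations are strongly correlated across scales. We compensate for them with a random weight in the occupation functional (Lemma 8).

Regression on one value of the field is used as in [BLX, DMX]. The Fourier argument for (G2) in Section 6 goes back to Pitt [Pi].

## 3. Preliminaries

We assume (G1) in Sections 3–5. Constants may depend on the hypotheses and on $T,T',M,n,k_0$. They never depend on target sets, measures or variable dyadic levels.

### 3.1 Scales

Let $\delta_k$ be the diagonal matrix with entries $\sigma_i^{-1}(2^{-k})$. Put
$$v_k=\det\delta_k=V(2^{-k}),\qquad w_k=2^{kn}v_k,\qquad B_k(p,r)=p+\delta_k[-r,r]^N.$$
Let $\eta=\frac14\min_i\theta_i$. Regular variation gives $h_{k+1}/h_k\to2^{-1/\theta_1}<\frac12$. Using also Potter's bounds [BGT, §1.5], we can fix $b<\frac12$ and a large $k_0\geq1$ such that, for $k\ge k_0$,
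$$h_{k+1}\le bh_k,\qquad v_{k+1}\le \tfrac12v_k,\qquad 2^k\rho(\delta_ks)\le C|s|_\infty^{2\eta}\quad\text{for }|s|_\infty\le4. \tag{6}$$
We also require $B_{k_0}(p,3)\subset T'$ for $p\in T$, and we set $T^+=\bigcup_{p\in T}B_{k_0}(p,1)$.

For $p\in T^+$, $k\ge k_0$ and $r\in\{1,2\}$, define the seminorm
$$[f]_{k,p,r}=2^k\sup_{s\ne s'\in[-r,r]^N}\frac{|f(p+\delta_ks)-f(p+\delta_ks')|}{|s-s'|_\infty^\eta}.$$
By (G1), (6) and Kolmogorov's continuity theorem, every moment of $[\mathbf Y]_{k,p,r}$ is bounded uniformly in $k$ and $p$.

Call a deterministic function $f$ *regular* if $|f(p)-f(q)|\le C\rho(p-q)$. Such a function satisfies $[f]_{k,p,r}\le C$ and $|\Delta_kf(p)|\le C$. By (G1), $m$ is regular. So is $p\mapsto\mathbb E[Y(p)\zeta]$, uniformly over $\|\zeta\|_2\le1$.

### 3.2 Regression on one value

For $q\in T^+$, put $\phi_q(p)=\mathbb E[Y(p)Y(q)]/\operatorname{Var}Y(q)$ and $Z^q=\mathbf Y-\phi_q\mathbf Y(q)$. Then
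$$X=m+\phi_q\mathbf Y(q)+Z^q, \tag{7}$$
where $Z^q$ is independent of $X(q)$ and $Z^q(q)=0$.

The functions $\phi_q$ are uniformly regular, and $\phi_q(q)=1$. Enlarging $k_0$, we may assume $\phi_q\ge\frac12$ on $B_{k_0}(q,1)$. By the triangle inequality, the moments of $[Z^q]_{k,p,r}$ are uniformly bounded. Hence, for every $a\ge1$,
$$\mathbb E\big[(1+[X]_{k,q,2})^a\mid X(q)=z\big]\le C_a\qquad\text{for }|z|_\infty\le M+2. \tag{8}$$
The densities of the vectors $X(q)$ are uniformly bounded.

### 3.3 Dyadic energy

Let $\mathcal D_k$ be the family of half-open dyadic cubes of side $2^{-k}$ in $\mathbb R^n$. Let $D_k(z)$ be the one containing $z$. For $k_0\le L\le\infty$, put
$$\mathcal E_L(\nu)=\sum_{k=k_0}^Lw_k\sum_{D\in\mathcal D_k}\nu(D)^2,\qquad \pi_k(\nu)=(\nu\otimes\nu)\{|z-z'|<2^{-k}\}.$$

We have $\pi_k(\nu)\asymp\sum_{D\in\mathcal D_k}\nu(D)^2$. For the upper bound, sum $2\nu(D)\nu(D')\le\nu(D)^2+\nu(D')^2$ over neighbouring cubes. For the lower bound, split each cube into boundedly many pieces of diameter less than $2^{-k}$ and use Cauchy–Schwarz.

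Since $V$ is increasing,
$$\Phi(r)\asymp1+\sum_{k\ge k_0}w_k1_{\{r<2^{-k}\}}. \tag{9}$$
For a probability measure $\nu$ on $[-M-2,M+2]^n$, the $k_0$-th term of $\mathcal E_\infty(\nu)$ is bounded below. For such $\nu$ we conclude that
$$I_\Phi(\nu)\asymp\sum_{k\ge k_0}w_k\pi_k(\nu)\asymp\mathcal E_\infty(\nu). \tag{10}$$

## 4. The upper bound

Assume (G1)–(G3). Fix a finite set $T_0\subset T$ and a finite level $L\ge k_0$. Let $O\subset[-M-1,M+1]^n$ be a nonempty union of cubes of $\mathcal D_L$. Let $e_L(O)$ be the minimum of $\mathcal E_L$ over probability measures on $O$.

**Proposition 5.** We have $\mathbb P(X(T_0)\cap O\ne\emptyset)\le C/e_L(O)$, with $C$ independent of $T_0$, $L$ and $O$.

### 4.1 The equilibrium measure

The energy $\mathcal E_L$ depends only on the masses of the level-$L$ cubes. So there is a minimizer $\nu$ that is uniform within each of them. Put $\lambda=\nu/e_L(O)$. Let $g$ be the density of $\lambda$, and let $|\lambda|=1/e_L(O)$ be its total mass. Set
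$$a_k(z)=w_k\lambda(D_k(z)),\qquad k_0\le k\le L.$$
Sums involving $a_k$ run over this range. We claim that
$$\sum_ka_k(z)\le1\ \text{ for all }z\in\mathbb R^n,\qquad \sum_ka_k(z)=1\ \text{ for }z\in O. \tag{11}$$

Write $U=\sum_ka_k$. This function is constant on level-$L$ cubes, and $\int U\,d\nu=1$. Perturbing $\nu$ towards a point mass at $z\in O$ gives $U(z)\ge1$. Thus $U=1$ on every level-$L$ cube of positive mass.

Now let $z$ be any point with $U(z)>0$. Take the largest $k\le L$ with $\lambda(D_k(z))>0$. Choose $z'$ in a level-$L$ subcube of $D_k(z)$ of positive mass. Then $U(z)\le U(z')=1$. This proves (11).

### 4.2 Large time increments

**Lemma 6.** There are constants $K,C$ with the following property. Let $k\ge k_0$, and let $D\in\mathcal D_k$ lie in $[-M-2,M+2]^n$. Let $S\subset\{k_0,\dots,k\}$ be nonempty, and let $y\ge|S|$. Then
$$\mathbb P\Big(\exists p\in T_0:\ X(p)\in D,\ \sum_{j\in S}|\Delta_jX(p)|^2>Ky\Big)\le \frac{Ce^{-y}}{w_k}.$$

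*Proof.* Cover $T$ by at most $C/v_k$ sets of the form $R=T\cap B_k(q,1)$ with $q\in T$. It suffices to prove the bound $C2^{-kn}e^{-y}$ when $p$ is restricted to one such $R$. Write $Z=Z^q$ and
$$\Gamma=\sup_{p\in R}\Big(4^k|Z(p)|^2+\sum_{j\in S}|\Delta_jZ(p)|^2\Big)^{1/2}.$$
Comparing $p$ with $q$ gives
$$\Gamma\le[Z]_{k,q,1}+\Big(\sum_{j\in S}|\Delta_jZ(q)|^2\Big)^{1/2}+\sum_{j\in S}2^{j-k}\big([Z]_{k,q,1}+[Z]_{k,q+h_je_1,1}\big).$$
Since $\mathbb E|\Delta_jZ(q)|^2\le C$ and $y\geq|S|\geq1$, we get $\mathbb E\Gamma\le C_1\sqrt y$.

The variable $\Gamma$ is the supremum of the centered Gaussian variables
$$2^kc_*\cdot(Z(p)-Z(q))+\sum_{j\in S}c_j\cdot\Delta_jZ(p),$$
over $p\in R$ and vectors $c_*,c_j\in\mathbb R^n$ with $|c_*|^2+\sum_j|c_j|^2\le1$. Each of these is an orthogonal projection of the same expression with $\mathbf Y$ in place of $Z$. By (G1) and (G3), their variances are bounded by a constant. The Borell–Tsirelson–Ibragimov–Sudakov inequality therefore gives
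$$\mathbb P(\Gamma>C_1\sqrt y+s)\le e^{-cs^2},\qquad s\ge0. \tag{12}$$

Suppose that $X(p)\in D$ for some $p\in R$. By (7) and $\phi_q(p)\ge\frac12$, we have $|\mathbf Y(q)|\le C(1+\Gamma)$. Using (7) again, together with $|\phi_q(p)-1|\le C2^{-k}$, we obtain
$$\operatorname{dist}(X(q),D)\le|X(q)-X(p)|\le C2^{-k}(1+\Gamma). \tag{13}$$

By (G3) and Cauchy–Schwarz, $|\sum_jc_j\Delta_j\phi_q(p)|\le C(\sum_jc_j^2)^{1/2}$ for real $c_j$. Hence $\sum_{j\in S}|\Delta_j\phi_q(p)|^2\le C$. Since $m$ is regular, (7) now yields
$$\Big(\sum_{j\in S}|\Delta_jX(p)|^2\Big)^{1/2}\le C\sqrt{|S|}+C|\mathbf Y(q)|+\Gamma\le C_2(\sqrt y+\Gamma).$$

The event in question thus implies both (13) and $\Gamma>(\sqrt K/C_2-1)\sqrt y$. The vector $X(q)$ is independent of $\Gamma$ and has bounded density. So the probability is at most
$$C2^{-kn}\,\mathbb E\big[(1+\Gamma)^n;\ \Gamma>(\sqrt K/C_2-1)\sqrt y\big].$$
By (12), this is at most $C2^{-kn}e^{-y}$ if $K$ is a sufficiently large constant. ∎

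Fix this $K$, and define the event
$$\mathcal B=\Big\{\exists p\in T_0:\ \sum_ka_k(X(p))\,|\Delta_kX(p)|^2>4K\Big\}.$$

**Lemma 7.** $\mathbb P(\mathcal B)\le C|\lambda|$.

*Proof.* Consider the cubes $D\in\mathcal D_k$, $k_0\le k\le L$, with $\lambda(D)>0$. They lie in $[-M-2,M+2]^n$. By (11), each has a unique *type*, namely the integer $i\ge0$ with
$$2^{-i-1}<w_k\lambda(D)\le2^{-i}.$$
Let $S(D)$ be the set of levels $j\in\{k_0,\dots,k\}$ at which the cube containing $D$ has the same type as $D$. Call $r=|S(D)|\ge1$ the *rank* of $D$.

Two strictly nested cubes of the same type have different ranks. Hence the cubes of a given type and rank are disjoint.

Apply Lemma 6 to each $D$, with $S=S(D)$ and $y=r+i$. Since $1/w_k<2^{i+1}\lambda(D)$, the union of the resulting events has probability at most
$$C\sum_{i\ge0}\sum_{r\ge1}2^{i+1}e^{-r-i}\sum_{D\text{ of type }i\text{ and rank }r}\lambda(D)\le C|\lambda|.$$

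Suppose that none of these events occurs, and let $p\in T_0$. Let $r_i$ be the number of cubes of type $i$ containing $X(p)$. If $r_i>0$, the smallest of them has rank $r_i$. So the sum of $|\Delta_kX(p)|^2$ over their levels is at most $K(r_i+i)$. By (11), $\sum_i2^{-i}r_i\le2$. Therefore
$$\sum_ka_k(X(p))|\Delta_kX(p)|^2\le K\sum_{i\ge0}2^{-i}(r_i+i)\le4K.$$
Thus $\mathcal B$ does not occur. ∎

### 4.3 A weighted occupation functional

Define
$$\Lambda=\int_{T^+}g(X(q))\,\mathcal W(q)\,dq,\qquad \mathcal W(q)=1+\sum_ja_j(X(q))\big(1+[X]_{j,q,2}\big)^{2N/\eta}.$$
By (8) and (11), $\mathbb E[\mathcal W(q)\mid X(q)=z]\le C$ for $z\in O$. Since $X(q)$ has bounded density,
$$\mathbb E\Lambda\le C|\lambda|. \tag{14}$$
Let $\mathcal F_t=\sigma(X(p):p\in T',\ p_1\le t)$.

**Lemma 8.** There is a constant $c_0>0$ such that, for every $p\in T_0$,
$$\mathbb E[\Lambda\mid\mathcal F_{p_1}]\ge c_0\quad\text{a.s. on }\{X(p)\in O\}\cap\{\mathbb P(\mathcal B\mid\mathcal F_{p_1})<\tfrac12\}.$$

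*Proof.* Write $X=\bar X+\tilde X$, where $\bar X=\mathbb E[X\mid\mathcal F_{p_1}]$ is the conditional expectation in $C(T';\mathbb R^n)$. The field $\tilde X$ is centered Gaussian, has i.i.d. coordinates, and is independent of $\mathcal F_{p_1}$. Also $\tilde X(p)=0$.

Our seminorms are suprema of countably many continuous linear functionals, so Jensen's inequality applies to them. In particular, $[\bar X]_{k,p,1}<\infty$ a.s.

We work conditionally on $\mathcal F_{p_1}$, on the stated event. Then $\bar X$, $z=X(p)$ and $a_k=a_k(z)$ are fixed, and $\sum_ka_k=1$.

*Step 1: good scales.* The set of functions
$$\Big\{f:\sum_ka_k|\Delta_kf(p)|^2\le4K\Big\}$$
is convex. It contains $\bar X+\tilde X$ with conditional probability greater than $\frac12$. By symmetry the same holds for $\bar X-\tilde X$. So it contains both with positive probability, and hence it contains their midpoint $\bar X$. By Markov's inequality, the set $G=\{k_0\le k\le L:|\Delta_k\bar X(p)|^2\le8K\}$ satisfies
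$$\sum_{k\in G}a_k\ge\tfrac12. \tag{15}$$

*Step 2: a region for each scale.* Put
$$\omega_k=1+[\bar X]_{k,p,1},\qquad \varepsilon_k=\omega_k^{-1/\eta},\qquad J_k=\omega_k^{N/\eta},\qquad W_k=1+\sum_{j\le k}a_jJ_j^2,$$
$$R_k=p+\delta_k\Big((1-\tfrac12\varepsilon_k,1]\times[0,\varepsilon_k]^{N-1}\Big).$$
Then $R_k\subset B_k(p,1)\subset T^+$, and $R_k$ has volume $v_k/(2J_k)$. For $q\in R_k$ we have $q_1-p_1\in(h_k/2,h_k]$. By (6), the regions $R_k$ are therefore disjoint.

Let $k\in G$ and $q\in R_k$. Comparing $q$ with $p+h_ke_1$ gives
$$|\bar X(q)-z|\le2^{-k}\big(\omega_k\varepsilon_k^\eta+\sqrt{8K}\big)=2^{-k}(1+\sqrt{8K}). \tag{16}$$
Let $s_q$ be the standard deviation of a coordinate of $\tilde X(q)$. By (G2) and (G1),
$$c2^{-k-1}=c\,\sigma_1(h_{k+1})\le s_q\le\|Y(q)-Y(p)\|_2\le C2^{-k}. \tag{17}$$
By (16) and (17), the conditional density of $X(q)$ is at least $c2^{kn}$ on $D_k(z)$.

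*Step 3: the weight.* Keep $k$ and $q$ as above, and condition further on $X(q)=z'$, where $z'\in D_k(z)$. The conditional mean of $X$ becomes
$$\bar X(\cdot)+\psi(\cdot)\,\frac{z'-\bar X(q)}{s_q},\qquad\text{where }\psi(\cdot)=\mathbb E\big[Y_1(\cdot)\,\tilde X_1(q)/s_q\big].$$
The function $\psi$ is regular. The vector $(z'-\bar X(q))/s_q$ is bounded, by (16) and (17). Jensen's inequality gives, for every $j$,
$$\mathbb E\big[1+[X]_{j,p,1}\mid\mathcal F_{p_1},X(q)=z'\big]\ge\max(1,\omega_j-C)\ge c\,\omega_j.$$

For $j\le k$ we have $B_j(p,1)\subset B_j(q,2)$, so $[X]_{j,q,2}\ge[X]_{j,p,1}$. For these $j$ we also have $a_j(z')=a_j$. Apply Jensen's inequality to the power $2N/\eta$, and discard the terms with $j>k$. This gives
$$\mathbb E[\mathcal W(q)\mid\mathcal F_{p_1},X(q)=z']\ge cW_k.$$
Now integrate over $z'\in D_k(z)$ and $q\in R_k$, and sum over $k\in G$:
$$\mathbb E[\Lambda\mid\mathcal F_{p_1}]\ge c\sum_{k\in G}\frac{v_k}{J_k}\,2^{kn}\lambda(D_k(z))\,W_k=c\sum_{k\in G}\frac{a_kW_k}{J_k}. \tag{18}$$

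*Step 4: a deterministic inequality.* With $W_{k_0-1}=1$,
$$\sum_k\frac{a_kJ_k^2}{W_k^2}\le\sum_k\frac{W_k-W_{k-1}}{W_kW_{k-1}}=1-\frac1{W_L}\le1.$$
By (15) and Hölder's inequality,
$$\frac12\le\sum_{k\in G}a_k\le\Big(\sum_{k\in G}\frac{a_kW_k}{J_k}\Big)^{2/3}\Big(\sum_k\frac{a_kJ_k^2}{W_k^2}\Big)^{1/3}.$$
So the last sum in (18) is at least $2^{-3/2}$. ∎

*Proof of Proposition 5.* Lemma 8 shows that
$$\mathbb E\big[c_0^{-1}\Lambda+2\cdot1_{\mathcal B}\mid\mathcal F_{p_1}\big]\ge1\quad\text{a.s. on }\{X(p)\in O\}.$$
List the points of $T_0$ in nondecreasing order of their first coordinate. Let $\Omega_p$ be the event that $p$ is the first point of the list with $X(p)\in O$. These events are disjoint, and $\Omega_p\in\mathcal F_{p_1}$. By (14) and Lemma 7,
$$\sum_{p\in T_0}\mathbb P(\Omega_p)\le\sum_{p\in T_0}\mathbb E\big[1_{\Omega_p}(c_0^{-1}\Lambda+2\cdot1_{\mathcal B})\big]\le c_0^{-1}\mathbb E\Lambda+2\mathbb P(\mathcal B)\le C|\lambda|.\qquad∎$$

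### 4.4 Proof of Theorem 4(a) for compact sets

Let $A$ be compact. We may assume that $P_A=\mathbb P(X(T)\cap A\ne\emptyset)$ is positive. Let $O_L$ be the union of the level-$L$ cubes that meet the open $2^{-L}$-neighbourhood of $A$.

Fix a countable dense subset of $T$. If $X(T)$ meets $A$, then by continuity $X(p)\in O_L$ for some $p$ in this subset. Letting $T_0$ increase to this subset in Proposition 5 gives $e_L(O_L)\le C/P_A$.

Let $\nu_L$ be a minimizer for $O_L$. Along a subsequence, $\nu_L$ converges weakly to a probability measure $\nu$ on $A$. Each $\pi_k$ is weakly lower semicontinuous. By (10) and Fatou's lemma along this subsequence,
$$I_\Phi(\nu)\le C\liminf_L\sum_{k=k_0}^Lw_k\pi_k(\nu_L)\le C\liminf_Le_L(O_L)\le C/P_A.$$
Hence $P_A\le C\operatorname{Cap}_\Phi(A)$. ∎

## 5. The lower bound, Borel sets and balls

**Proof of Theorem 4(b) for compact sets.** Shrink $T$ so that (G4) and $\rho(p-q)\le2^{-k_0}$ hold for all $p,q\in T$. Let $p\ne q$, and let $\Sigma$ be the covariance matrix of $(Y(p),Y(q))$. Cauchy–Schwarz gives
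$$x^\top\Sigma^{-1}x\ge(x_1-x_2)^2/\|Y(p)-Y(q)\|_2^2.$$
By (G1) and (G4), the density of $(X(p),X(q))$ at $(z,z')$ is therefore at most
$$C\rho(p-q)^{-n}\exp\big(-c|z-z'|^2/\rho(p-q)^2\big).$$
The pairs with $2^{-k-1}<\rho(p-q)\le2^{-k}$ have measure at most $Cv_k$. So the integral of this bound over $T\times T$ is at most $C\sum_{k\ge k_0}w_k\exp(-c4^k|z-z'|^2)$.

Let $\nu$ be a probability measure on the compact set $A$. Let $\nu^L$ be obtained by spreading the mass of each level-$L$ cube uniformly over that cube, and let $g_L$ be its density. For $k>L$, the $k$-th term of $\mathcal E_\infty(\nu^L)$ is $v_k/v_L$ times the $L$-th term. By (6),
$$\mathcal E_\infty(\nu^L)\le2\mathcal E_L(\nu). \tag{19}$$
Summing over pairs of cubes and using $2\nu^L(D)\nu^L(D')\le\nu^L(D)^2+\nu^L(D')^2$, we also have
$$\iint e^{-c4^k|z-z'|^2}\nu^L(dz)\nu^L(dz')\le C\sum_{D\in\mathcal D_k}\nu^L(D)^2.$$

Put $\Lambda_L=\int_Tg_L(X(p))\,dp$. The last two bounds and (10) give $\mathbb E\Lambda_L^2\le CI_\Phi(\nu)$. The densities of the $X(p)$ are bounded below on bounded sets, so $\mathbb E\Lambda_L\ge c$. By Cauchy–Schwarz,
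$$\mathbb P\big(\operatorname{dist}(X(T),A)\le\sqrt n\,2^{-L}\big)\ge\mathbb P(\Lambda_L>0)\ge c/I_\Phi(\nu).$$
Let $L\to\infty$ and optimize over $\nu$. ∎

**Borel sets.** By Choquet's capacitability theorem, the probability that a random compact set meets a Borel set $A$ is the supremum of the same probability over compact subsets of $A$ [Mo, §1.1]. The capacity $\operatorname{Cap}_\Phi(A)$ is also the supremum over compact subsets, as one sees by restricting and normalizing measures. This completes the proof of Theorem 4. ∎

**Points and balls.** Clearly $\operatorname{Cap}_\Phi(\{z\})=1/\Phi(0)$. From (9) and $w_{k+1}\le2^nw_k$ we get $\Phi(r)\le C\Phi(2r)$.

Every probability measure on $B(z,\varepsilon)$ has energy at least $\Phi(2\varepsilon)$. Conversely, for $\varepsilon\le1$ the ball contains a dyadic cube of some level $L\ge k_0$ with $2^{-L}\asymp\varepsilon$. By (10) and (19), the uniform probability measure on this cube has energy at most $C\sum_{k_0\le k\le L}w_k\le C\Phi(\varepsilon)$. Thus
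$$\operatorname{Cap}_\Phi(B(z,\varepsilon))\asymp1/\Phi(\varepsilon).$$
Hence Corollary 2 follows from Theorem 1.

## 6. Verification of the hypotheses

### 6.1 A criterion for (G3)

**Lemma 9.** Let $\Pi$ be a measure and $\Theta\ge0$ a measurable function. Suppose that $\int\min(1,h\Theta)^2d\Pi\le C\sigma_1(h)^2$ for small $h$. Then, for large $k_0$, the functions $f_k=2^k\min(1,h_k\Theta)$ satisfy
$$\int\Big(\sum_{k\ge k_0}|c_k|f_k\Big)^2d\Pi\le C\sum_kc_k^2.$$

*Proof.* The $f_k$ are bounded in $L^2(\Pi)$. Let $j\le k$ and $l=\lfloor(j+k)/2\rfloor$. On $\{h_l\Theta\le1\}$ we have $f_k\le(2b)^{k-l}f_l$, by (6). On the complement we have $f_j=2^{j-l}f_l$. By Cauchy–Schwarz,
$$\int f_jf_k\,d\Pi\le C\big((2b)^{k-l}+2^{j-l}\big).$$
Since $2b<1$, this decays geometrically in $k-j$. Expand the square and use $2|c_jc_k|\le c_j^2+c_k^2$. ∎

### 6.2 Proof of Theorem 1

Choose a box $T'\subset[t_*,t^*]\times\mathbb R^d$, with $t_*>0$, containing $T$ in its interior. Take $N=1+d$ and $\sigma_1(r)=r^{\alpha_2}$. Note that $\alpha_2<H<1$. For the spatial coordinates take
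$$\sigma_*(r)=\begin{cases}r^{\alpha_1\wedge1},&\alpha_1\ne1,\\ r\sqrt{\log(e+1/r)},&\alpha_1=1.\end{cases}$$
Then $V(s)\asymp s^Q(\log(e/s))^{-\chi}$ for $s\le1$. So the kernels of Theorems 1 and 4 are comparable, and it remains to check (G1)–(G4).

**Increment bounds and (G3).** For $t\in[t_*,t^*]$ and $0<h\le1$, we claim that
$$|F_t|\le\frac C{1+\Psi+|\tau|},\qquad|F_{t+h}-F_t|\le C\,\frac{\min(1,h(1+|\tau|))}{1+\Psi+|\tau|}. \tag{20}$$
The first bound follows from $|F_t|\le\min(t,2/|\Psi+i\tau|)$. For the second, write
$$F_{t+h}-F_t=\frac{e^{i\tau t}(e^{i\tau h}-1)+e^{-t\Psi}(1-e^{-h\Psi})}{\Psi+i\tau}.$$
The numerator has modulus at most $\min(2,h|\tau|)+h\Psi e^{-t_*\Psi}$. This gives the bound when $\Psi+|\tau|\ge1$. When $\Psi+|\tau|<1$, it gives $|F_{t+h}-F_t|\le\sqrt2\,h$, which also suffices.

Define
$$\Pi(d\tau,d\xi)=(1+\Psi(\xi)+|\tau|)^{-2}|\tau|^{1-2H}d\tau\,\mu(d\xi).$$
Its $\xi$-marginal is a constant times $(1+\Psi)^{-2H}\mu$. By (4), $\Pi$ is finite, and for $R\ge1$,
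$$\Pi(|\xi|>R)\le CR^{-2\alpha_1},$$
$$\Pi(|\tau|>R)\le\Pi(|\xi|>R^{1/\kappa})+CR^{-2H}\mu(|\xi|\le R^{1/\kappa})\le CR^{-2\alpha_2}.$$
Summing over dyadic shells gives, for $h,r\le1$,
$$\int\min(1,h(1+|\tau|))^2d\Pi\le Ch^{2\alpha_2},\qquad\int\min(1,r|\xi|)^2d\Pi\le C\sigma_*(r)^2.$$

By (5) and (20), these estimates prove the increment bound for $Y$ in (G1). In particular, $Y$ has a continuous version. The bound for $m$ holds because $m$ is Lipschitz on $T'$. Finally, (5), (20) and Lemma 9 with $\Theta=1+|\tau|$ give (G3).

**(G2) and the variance bound.** Let $0\le t<s\le t^*$ and $h=s-t$. Consider a finite combination
$$\zeta=Y(s,y)-\sum_jc_jY(t_j,x_j),\qquad t_j\le t.$$
By (5),
$$\mathbb E\zeta^2=c_H\iint|\hat f_\xi(\tau)|^2|\tau|^{1-2H}d\tau\,\mu(d\xi),\qquad \hat f(\tau)=\int e^{i\tau r}f(r)\,dr.$$
Here $f_\xi$ is bounded and compactly supported, and $f_\xi(r)=e^{i\xi\cdot y}e^{-(s-r)\Psi(\xi)}$ for $r\in(t,s)$.

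Fix a smooth $\varphi\ge0$, supported in $(0,1)$, with integral 1. Put $\varphi_h(r)=\varphi((r-t)/h)$. By Parseval's identity and Cauchy–Schwarz,
$$h^2e^{-2h\Psi(\xi)}\le\Big|\int f_\xi\varphi_h\Big|^2\le C\int|\hat f_\xi|^2|\tau|^{1-2H}d\tau\int|\hat\varphi_h|^2|\tau|^{2H-1}d\tau.$$
The last integral is a finite constant times $h^{2-2H}$.

Let $R=(t^*/h)^{1/\kappa}\ge1$. Then $h\Psi\le C$ on $\{|\xi|\le R\}$, and (4) gives $\mu(|\xi|\le R)\ge cR^\beta$. Consequently
$$\mathbb E\zeta^2\ge ch^{2H}R^\beta\ge ch^{2\alpha_2}.$$
This proves (G2). Taking $t=0$ gives the variance bound in (G1).

**(G4).** For $|\xi|\ge1$ and $t\ge t_*$ we have $|e^{i\tau t}-e^{-t\Psi}|\ge1-e^{-t_*\Psi}\ge c$. Hence
$$\int|F_t|^2|\tau|^{1-2H}d\tau\ge c|\xi|^{-2\kappa H}.$$
By (4), there is a constant $B>1$ such that
$$\int_{R<|\xi|\le BR}(e\cdot\xi)^2\mu(d\xi)\ge cR^{\beta+2}\qquad(R\ge1,\ |e|=1).$$
Write $x-y=re$ with $r$ small, and put $\delta=\|Y(t,x)-Y(t,y)\|_2$. On $\{|\xi|\le1/r\}$ we have $|e^{i\xi\cdot(x-y)}-1|\ge cr|e\cdot\xi|$. Therefore
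$$\delta^2\ge cr^2\sum_{j\ge0:\,B^{j+1}\le1/r}B^{j(2-2\alpha_1)}\ge c\,\sigma_*(r)^2.$$

The variables $Y(t,x)$ and $Y(t,y)$ have the same variance $v\ge c$. So for small $r$,
$$\operatorname{Var}(Y(t,y)\mid Y(t,x))=\delta^2\Big(1-\frac{\delta^2}{4v}\Big)\ge c\,\sigma_*(r)^2.$$
For $s\ge t$, let $\mathsf d$ be the $L^2$-distance from $Y(s,y)$ to the line spanned by $Y(t,x)$. The triangle inequality and (G2) give, respectively,
$$\mathsf d\ge c\,\sigma_*(r)-C(s-t)^{\alpha_2},\qquad\mathsf d\ge c(s-t)^{\alpha_2}.$$
Together these imply $\mathsf d\ge c\rho(s-t,y-x)$. The covariance determinant equals $v\mathsf d^2$, so (G4) holds. Theorem 4 now gives Theorem 1. ∎

### 6.3 Proof of Theorem 3

Take every $\sigma_i$ equal to $\tilde\sigma(r)=\sigma(r\wedge\delta_0)+r$. This is an increasing homeomorphism of $[0,\infty)$. It is asymptotic to $\sigma$ at $0$, because the index of $\sigma$ is less than 1.

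By splitting $T$ into finitely many boxes, we may assume that $T'$ has diameter at most $\min(\delta_0,\operatorname{dist}(0,T'))$. Then (G1) is immediate. The conditional variance assumption gives (G2) with $r=q_1-p_1$, and it gives (G4) with $r=|p-q|$.

For (G3), use the inequality $1-\frac{\sin x}x\ge c\min(1,x^2)$. It gives, for small $h$,
$$\int\min(1,h|\xi_1|)^2\,\Pi(d\xi)\le\frac Ch\int_0^h\!\!\int(1-\cos s\xi_1)\,\Pi(d\xi)\,ds\le C\sigma(h)^2.$$
Since $|e^{ix}-1|\le2\min(1,|x|)$, the spectral representation and Lemma 9 with $\Theta=|\xi_1|$ give (G3).

Finally, for $r\le1$, Tonelli's theorem gives
$$\int_r^1\frac{\tilde\sigma^{-1}(u)^N}{u^{n+1}}du=\frac Nn\int_0^{\tilde\sigma^{-1}(1)}s^{N-1}\big(\max(r,\tilde\sigma(s))^{-n}-1\big)\,ds.$$
So the kernels of Theorems 3 and 4 are comparable, and the two-sided bound follows. The criterion for points follows from $\operatorname{Cap}_\Phi(\{z\})=1/\Phi(0)$, after covering $\mathbb R^N\setminus\{0\}$ by countably many boxes. ∎

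## References

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[BLX] H. Biermé, C. Lacaux, Y. Xiao, Hitting probabilities and the Hausdorff dimension of the inverse images of anisotropic Gaussian random fields, *Bull. Lond. Math. Soc.* 41 (2009), 253–273.

[DKN] R. C. Dalang, D. Khoshnevisan, E. Nualart, Hitting probabilities for systems of non-linear stochastic heat equations with additive noise, *ALEA* 3 (2007); arXiv:math/0702710.

[DMX] R. C. Dalang, C. Mueller, Y. Xiao, Polarity of points for Gaussian random fields, *Ann. Probab.* 45 (2017), 4700–4751.

[DNP] R. C. Dalang, D. Nualart, F. Pu, Sharp upper bounds on hitting probabilities for the solution to the stochastic heat equation on the line, arXiv:2508.11859.

[HLX] Y. Hakiki, C. Y. Lee, Y. Xiao, Polarity of points for Gaussian random fields in critical dimension, arXiv:2604.08129.

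[HS1] A. Hinojosa-Calleja, M. Sanz-Solé, Anisotropic Gaussian random fields: criteria for hitting probabilities and applications, arXiv:2006.03327.

[HS2] A. Hinojosa-Calleja, M. Sanz-Solé, A linear stochastic biharmonic heat equation: hitting probabilities, *Stoch. PDE: Anal. Comp.* (2022); arXiv:2107.10519.

[KS] D. Khoshnevisan, Z. Shi, Brownian sheet and capacity, *Ann. Probab.* 27 (1999), 1135–1159.

[LSXY] C. Y. Lee, J. Song, Y. Xiao, W. Yuan, Hitting probabilities of Gaussian random fields and collision of eigenvalues of random matrices, *Trans. Amer. Math. Soc.* (2023); arXiv:2202.03625.

[Ly] R. Lyons, Random walks, capacity and percolation on trees, *Ann. Probab.* 20 (1992), 2043–2088.

[Ma] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[Mo] I. Molchanov, *Theory of Random Sets*, Springer, 2005.

[MT] C. Mueller, R. Tribe, Hitting properties of a random string, *Electron. J. Probab.* 7 (2002).

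[Pi] L. D. Pitt, Local times for Gaussian vector fields, *Indiana Univ. Math. J.* 27 (1978), 309–330.

[PP] R. Pemantle, Y. Peres, Galton–Watson trees with the same mean have the same polar sets, *Ann. Probab.* 23 (1995), 1102–1124.

[SZ] D. Sheng, T. Zhou, Hitting properties of generalized fractional kinetic equation with time-fractional noise, arXiv:2207.08618.

[Ta] M. Talagrand, Multiple points of trajectories of multiparameter fractional Brownian motion, *Probab. Theory Related Fields* 112 (1998), 545–563.
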